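\documentclass{iopart}
\usepackage{amssymb}

\begin{document}

\title[The Sine-Gordon Twist of an Asymmetric Kirchhoff Rod]
{The Sine-Gordon Twist of an Asymmetric Kirchhoff Rod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A naturally straight Kirchhoff rod with unequal bending stiffnesses and
arbitrary uniform pretwist is considered. All equilibria whose twist angle
obeys a static sine-Gordon equation are found, with no assumption on the
curvature or the torsion. They form four families, two of them with variable
curvature. It is also proved that constant torsion alone forces a constant
twist angle, and all equilibria of constant torsion are listed. The kinks are
given explicitly and related to the two-spin chain.
\end{abstract}

\section{Introduction}\label{sec:intro}

Thin elastic rods \cite{love} are a standard model of DNA and other filaments.
A rod is described by the curvature $\kappa$ and the torsion $\tau$ of its
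axis, and by the twist angle $\phi$ between its cross section and the Frenet
frame. When the two bending stiffnesses differ, $\phi$ is coupled to $\kappa$.
Dandoloff and Grahovski \cite{dg1} related such a rod to a chain with two
orthogonal spins per site, whose continuum Hamiltonian is
\begin{eqnarray}\label{eq:chain}
H=J_0\int\left(|{\bf S}_1'|^2+|{\bf S}_2'|^2\right)ds .
\end{eqnarray}
For constant $\kappa$ and $\tau$ they obtained a static sine-Gordon equation
\begin{eqnarray}\label{eq:sg}
\phi''=c\,\sin\phi\cos\phi,\qquad c={\rm const}\neq0,
\end{eqnarray}
and proposed its solutions as equilibria of the rod (see also \cite{dg2}).

Their equation expresses only the balance of the axial torque. Goriely,
Nizette and Tabor \cite{gnt} showed that, without pretwist, the full Kirchhoff
equations force $\phi$ to be constant when $\kappa$ and $\tau$ are both
constant. Uniform helical equilibria for a general quadratic energy were
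classified in \cite{cgm}. These works prescribe a helical axis. Non-helical
equilibria of constant torsion are known for symmetric rods \cite{ci}.

Here we prove two classification results for asymmetric rods, for all values
of the stiffnesses and of the pretwist. First, {\it constant torsion alone
implies that $\phi$ is constant}. Second, {\it with $\kappa$ and $\tau$ both
left free, the equilibria in which $\phi$ is a non-constant solution of
(\ref{eq:sg}) form exactly four explicit families}.

We use the change of variables introduced for the heavy top by N~Kowalewski
\cite{nk} and applied to the gyrostat by Kharlamov \cite{kh}. The study of the
top through its complex singularities goes back to Kovalevskaya \cite{sk}, and
power expansions for Kowalewski's equations are treated in \cite{bruno}. Under
Kirchhoff's kinetic analogy our four families are special cases of the motions
of Euler, Steklov, Zhukovsky and Kharlamov \cite{kh,yehia}. What is added here
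is the selection of the motions with sine-Gordon twist, and the proof that
both lists are complete. No polynomial or other ansatz is made.

The plan is as follows. Section \ref{sec:model} reduces the Kirchhoff
equations. Constant torsion is treated in Section \ref{sec:torsion} and the
sine-Gordon twist in Section \ref{sec:sg}, with one exceptional rod left to
Section \ref{sec:kov}. Section \ref{sec:spin} returns to the spin chain and
gives the soliton solutions.

\section{Kirchhoff Model for Pretwisted Rods}\label{sec:model}

Let $({\bf d}_1,{\bf d}_2,{\bf d}_3)$ be the material frame, with ${\bf d}_3$
tangent to the axis and ${\bf d}_i'={\bf k}\times{\bf d}_i$. A prime denotes
the derivative in the arc length $s$. We take the torsional stiffness as unit.
In this frame the twist vector and the torque are
\[
{\bf k}=(p,q,r)=(\kappa\sin\phi,\ \kappa\cos\phi,\ \tau+\phi'),\qquad
{\bf M}=(Ap,\ Bq,\ r+\lambda).
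\]
Here $A\neq B$ are positive and $-\lambda$ is the natural twist. The rod of
\cite{dg1} has $A=1/b$, $B=a/b$, $\lambda=0$. We write
\[
\delta=A-B,\qquad \sigma=A+B,\qquad \alpha=2A-1,\qquad \beta=2B-1.
\]
The static Kirchhoff equations ${\bf F}'=0$,
${\bf M}'+{\bf d}_3\times{\bf F}=0$ for the force ${\bf F}$ read
\begin{eqnarray}
\fl F_1=-Bq'+((1-A)r+\lambda)p,\quad F_2=Ap'+((1-B)r+\lambda)q,\quad
r'=\delta pq,\label{eq:M}\\
\fl F_1'=rF_2-qF_3,\qquad F_2'=pF_3-rF_1,\qquad F_3'=qF_1-pF_2.\label{eq:F}
\end{eqnarray}
They have the first integrals
\[
h=F_3+\frac12(Ap^2+Bq^2+r^2),\qquad J={\bf M}\cdot{\bf F},\qquad
N={\bf F}\cdot{\bf F}.
\]
Solutions are analytic, so a hypothesis on $\tau$ or $\phi$ is needed only on
some interval where $\kappa>0$.

Suppose that $pq\not\equiv0$. On an interval where $pq\neq0$ we take $r$ as
the independent variable, denote $d/dr$ by a subscript, and put
\[
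U=\delta p^2,\quad V=\delta q^2,\quad \rho=U+V,\quad
x=U/\rho=\sin^2\phi,\quad w=\phi'.
\]
Then $p'=qU_r/2$ and $q'=pV_r/2$, which gives
\begin{eqnarray}\label{eq:w}
2\rho w=VU_r-UV_r,\qquad \rho x_r=2w.
\end{eqnarray}
Moreover $F_1=pP$ and $F_2=qQ$, where
\[
\fl P=(1-A)r+\lambda-\frac B2V_r,\quad Q=(1-B)r+\lambda+\frac A2U_r,\quad
F_3=h-\frac{AU+BV}{2\delta}-\frac{r^2}2 .
\]
The last equation in (\ref{eq:F}) is the identity $\delta (F_3)_r=P-Q$. The
other two are
\begin{eqnarray}\label{eq:E}
\fl E_1:=UP_r+\frac12U_rP-rQ+F_3=0,\qquad
E_2:=VQ_r+\frac12V_rQ+rP-F_3=0,
\end{eqnarray}
or, written out,
\begin{eqnarray}
\fl B(2UV_{rr}+U_rV_r)=4(1-A)U+2(\lambda-\alpha r)U_r
-4r((1-B)r+\lambda)+4F_3,\label{eq:E1}\\
\fl A(2VU_{rr}+U_rV_r)=-4(1-B)V-2(\lambda-\beta r)V_r
-4r((1-A)r+\lambda)+4F_3.\label{eq:E2}
\end{eqnarray}
Conversely, every real solution with $U/\delta>0$ and $V/\delta>0$ gives an
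equilibrium. A quarter turn of the frame about ${\bf d}_3$ exchanges $(A,U,x)$
with $(B,-V,1-x)$. We refer to this as the symmetry.

The integrals become
\begin{eqnarray}\label{eq:JN}
\fl \delta J=AUP+BVQ+\delta(r+\lambda)F_3,\qquad
\delta N=UP^2+VQ^2+\delta F_3^2 .
\end{eqnarray}
For arbitrary functions $U,V$ the $r$-derivatives of these right-hand sides
are $AE_1+BE_2$ and $2PE_1+2QE_2$. The derivatives of $U$ and $V$ enter $J$
only through $VU_r-UV_r$. Hence (\ref{eq:w}) gives our basic relation
\begin{eqnarray}
\rho D=\gamma(r),\qquad
\gamma=\delta\left[J+(r+\lambda)(r^2/2-h)\right],\label{eq:basic}\\
D=ABw+\frac12A(\lambda-\alpha r)x+\frac12B(\lambda-\beta r)(1-x).\nonumber
\end{eqnarray}

We shall continue $U$ and $V$ analytically to $r\to+\infty$. They need not
describe a real rod there, but all the identities persist. In each case they
will behave like $Cr^m(\log r)^j$, and this may be differentiated:
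$rU_r/U\to m$ and $r^2U_{rr}/U\to m(m-1)$, and likewise for $V$. We call $m$
the exponent. Three facts will be used.

(a) {\it $U/r^2$ and $V/r^2$ cannot both tend to infinity.} If they did, with
exponents $m,n\geq2$, the left side of (\ref{eq:E1}) would be asymptotic to
$Bn(2n-2+m)UV/r^2$. The right side is only $O(|U|+|V|)$.

(b) {\it If $U/r^2\to\infty$, with $U$ of exponent $m$, and $V/r^2$ has a
finite limit $v$, then $\delta vm^2=-1$.} Indeed, dividing (\ref{eq:E2}) by
$U$ and passing to the limit gives $2Avm^2=-2A/\delta$.

(c) {\it Let $U/r^2$ and $V/r^2$ have finite limits $u$ and $v$, and let
$P_1,Q_1,f$ be the limits of $P/r$, $Q/r$, $F_3/r^2$. Then $P_1=\alpha f$,
$Q_1=\beta f$, and one of the following holds:}
\begin{eqnarray}
f=0,\qquad Au=B-1,\qquad Bv=1-A,\label{eq:euler}\\
f\neq0,\qquad \alpha u=B-1,\qquad \beta v=1-A.\label{eq:steklov}
\end{eqnarray}
By definition $P_1=1-A-Bv$, $Q_1=1-B+Au$ and $P_1-Q_1=2\delta f$. Equations
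(\ref{eq:E}) give $2uP_1=Q_1-f$ and $2vQ_1=f-P_1$. With these, the $r^3$ term
of $J$ gives $AQ_1-BP_1+\delta f=0$. Hence $P_1=\alpha f$ and $Q_1=\beta f$,
and the alternative follows. In the two cases we have, respectively,
\begin{eqnarray}\label{eq:sum}
AB(u+v)=\delta(1-\sigma),\qquad \alpha\beta(u+v)=\delta(3-2\sigma).
\end{eqnarray}

\section{The Case of Constant Torsion}\label{sec:torsion}

Let $\tau$ be constant and assume that $pq\not\equiv0$. Then $w=r-\tau$, and
(\ref{eq:w}), (\ref{eq:basic}) give
\begin{eqnarray}\label{eq:lin}
\gamma x_r=2(r-\tau)D,\qquad \rho=2(r-\tau)/x_r .
\end{eqnarray}
The first equation is linear in $x$, so $x$ continues along any path that
avoids the zeros of $\gamma$. Since
$\partial D/\partial x=\delta(\lambda+(1-2\sigma)r)/2$, infinity is a regular
singular point with exponent $\mu=2-4\sigma$. Variation of constants gives
\[
x=x_1(1/r)+(C+C_1\log r)\,r^\mu x_2(1/r).
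\]
Here $x_1,x_2$ are holomorphic at $0$, $x_2(0)=1$, and $C_1=0$ unless $\mu$ is
a non-positive integer. As $x$ is not constant, there are three possibilities.

1) $x\sim Cr^\mu$ with $\mu>0$. Then $U\sim2r^2/\mu$ and $V\sim-2r^2/\mu$, so
$u+v=0$. By (\ref{eq:sum}), $\sigma$ equals $1$ or $3/2$. But $\mu>0$ means
$\sigma<1/2$.

2) $x\sim C_1\log r$. Then $U\sim-V\sim2r^2\log r$, contrary to (a).

3) $x$ has a finite limit $x_\infty$, and $x-x_\infty$ is asymptotic to a
non-zero multiple of $r^{-k}(\log r)^j$ with $k>0$. Then $\rho$ has exponent
$2+k$, and (a) forces $x_\infty$ to be $0$ or $1$. By the symmetry we may take
$x_\infty=1$. Then $U\sim\rho$ and $V=\rho(1-x)\sim2r^2/k$, so (b) gives
$\delta<0$. On the other hand $rx_r\to0$, so (\ref{eq:lin}) gives $D/r\to0$.
The limit of $D/r$ is $A(1/2-\delta)$, hence $\delta=1/2$, a contradiction.

Thus $pq\equiv0$, and by the symmetry we may take $q\equiv0$. Then $r=\tau$,
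and the first equation in (\ref{eq:F}) becomes $(\lambda-\alpha\tau)p'=0$. If
$p$ is constant, the second one just fixes $F_3$. Otherwise
$\lambda=\alpha\tau$, and the second equation is
\begin{eqnarray}\label{eq:elastica}
p''+\frac12p^3=\left(\frac{2h-\tau^2}{2A}-\tau^2\right)p .
\end{eqnarray}
The third holds identically. This proves the first result.

{\it On an asymmetric rod, every equilibrium of constant torsion has a
constant twist angle, which is a multiple of $\pi/2$. Up to the symmetry,
these equilibria are exactly the helices and circles with $q=0$ and $p,r$
constant, and the rods with $q=0$, $r=\tau$, $(2A-1)\tau=\lambda$, whose
signed curvature $p$ is a non-constant solution of (\ref{eq:elastica}).}

For $\lambda=0$ the latter are the planar elasticae and, when $A=1/2$, the
rods corresponding to the Bobylev--Steklov motion \cite{yehia}. In particular,
the solutions proposed in \cite{dg1,dg2} are not equilibria of the
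unconstrained rod, and neither variable curvature nor pretwist can repair them
while $\tau$ is constant.

\section{The Sine-Gordon Twist}\label{sec:sg}

Now let $\phi$ be a non-constant solution of (\ref{eq:sg}). Then
$pq\not\equiv0$ and
\begin{eqnarray}\label{eq:first}
w^2=c_0\cos^2\phi+c_1\sin^2\phi=c_0+cx,\qquad c=c_1-c_0 .
\end{eqnarray}
Dividing (\ref{eq:sg}) by $r'=\rho\sin\phi\cos\phi$ and using
(\ref{eq:basic}), we get
\begin{eqnarray}\label{eq:ric}
\rho w_r=c,\qquad \gamma w_r=cD .
\end{eqnarray}
With $x=(w^2-c_0)/c$ the second equation is a Riccati equation for $w(r)$. Its
coefficients are $O(r^{-2})$, so $r=\infty$ is an ordinary point. Therefore
$w$, and with it $U$ and $V$, continues meromorphically along all paths on the
sphere that avoid the zeros of $\gamma$. We show in four steps that $U$ and
$V$ are polynomials.

{\it Step 1: $w$ is algebraic.} Substitute $U=x\gamma/D$ and
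$V=(1-x)\gamma/D$ in $E_1$, and eliminate the derivatives by (\ref{eq:ric}).
The result is a rational function of $(r,w)$ that vanishes on our solution. It
suffices to show that it is not identically zero.

Write $D=D_0(w)+rD_1(w)$. The polynomial $D_1$ is even and non-zero, while
$D_0$ has odd part $ABw$. So $D_0/D_1$ is not constant, and there is a point
with $D=0$, $\gamma D_1\neq0$ and $x\neq0,1$. Along the Riccati solution
through this point $D$ has a simple zero, so $U$ and $V$ have simple poles.
The left side of (\ref{eq:E1}) then has a pole of order four and the right
side of order at most two, as required.

Let $X$ be the compact Riemann surface of $w(r)$. It can be branched only over
the zeros of $\gamma$.

{\it Step 2: the poles of $U$ and $V$.} Suppose that at a point of $X$ over a
finite $r_*$ the leading Puiseux terms of $U$ and $V$ are multiples of
$(r-r_*)^{-m}$ and $(r-r_*)^j$, with $m>0$. If $j<2$, the left side of
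(\ref{eq:E2}) is asymptotic to $Am(2m+2-j)UV/(r-r_*)^2$ and dominates the
right side. If $j>2$, the term $4F_3$ dominates all others. Hence $j=2$, and
(\ref{eq:w}) gives $w\sim-(m+2)V/(2(r-r_*))$. So $w_r$ has a non-zero limit,
whereas $w_r=c/\rho\to0$. By this and the symmetry, $U$ and $V$ are finite
over every finite $r$.

Over $r=\infty$ they are Laurent series in $1/r$. Suppose that $U$ has a pole
of order $m\geq3$. By (a) and (b), $V\sim vr^2$ with $v\neq0$. Then $x\to1$
while $w\sim(m-2)vr/2$, contrary to (\ref{eq:first}). The same applies to $V$.
So at each point over infinity
\begin{eqnarray*}
\fl U=ur^2+u_1r+u_0+\ldots,\quad V=vr^2+v_1r+v_0+\ldots,\quad
F_3=fr^2+f_1r+f_0+\ldots,\\
\fl P=P_1r+P_0+O(r^{-2}),\qquad Q=Q_1r+Q_0+O(r^{-2}),
\end{eqnarray*}
with $P_0=\lambda-Bv_1/2$, $Q_0=\lambda+Au_1/2$ and $\delta f_1=P_0-Q_0$. The
terms in $1/r$ are absent from $P$ and $Q$ because the derivative of a Laurent
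series has none.

{\it Step 3: if $f=0$ at some point over infinity, then ${\bf F}=0$.} Here
$P_1=Q_1=0$. By (\ref{eq:euler}) the $r^2$ term of $J$ gives $BP_0=AQ_0$, say
$P_0=A\eta$ and $Q_0=B\eta$. The constant terms of (\ref{eq:E}) are
\[
(B\eta-\lambda)\eta+f_0=0,\qquad (\lambda-A\eta)\eta-f_0=0 .
\]
Adding them gives $\delta\eta^2=0$. Thus $P_0=Q_0=f_1=f_0=0$, and letting
$r\to\infty$ in (\ref{eq:JN}) gives $N=0$. The original rod is real, so
${\bf F}=0$. Then $P\equiv Q\equiv0$, that is
\begin{eqnarray}\label{eq:free}
U=\frac{(B-1)r^2-2\lambda r}{A}+u_0,\qquad
V=\frac{(1-A)r^2+2\lambda r}{B}+v_0 .
\end{eqnarray}
Conversely, (\ref{eq:free}) solves (\ref{eq:E}) for all $u_0,v_0$, with $h$
chosen so that $F_3=0$.

{\it Step 4: the case ${\bf F}\neq0$.} Now (\ref{eq:steklov}) holds at every
point over infinity. The $r^2$ term of $J$ and the $r^3$ term of $N$ give
\begin{eqnarray}
A(\alpha f-A)u_1+B(\beta f-B)v_1=2\delta\lambda(1+f),\nonumber\\
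(\alpha^2f-A^2)u_1+(\beta^2f-B^2)v_1=2\delta\lambda.\label{eq:sys}
\end{eqnarray}
The determinant of this system is $\delta\alpha\beta f$. By
(\ref{eq:steklov}) it vanishes only if $\{A,B\}=\{1/2,1\}$. That case is
excluded in Section \ref{sec:kov}. In all others $u=(B-1)/\alpha$,
$v=(1-A)/\beta$, $f=uv$, and
\begin{eqnarray}\label{eq:u1}
u_1=\frac{2\lambda(B^2-3AB+A)}{\alpha^2\beta},\qquad
v_1=-\frac{2\lambda(A^2-3AB+B)}{\alpha\beta^2}.
\end{eqnarray}
If $u+v\neq0$, then (\ref{eq:w}) gives $w(\infty)=(uv_1-vu_1)/(2(u+v))$. If
$u+v=0$, then $x\to\infty$ and $w(\infty)=\infty$. In either case all branches
of $w$ have the same value at infinity. A Riccati solution is determined by
its value at an ordinary point, so there is only one branch and $w$ is
rational. By Step 2, $U$ and $V$ are quadratic polynomials.

For such polynomials (\ref{eq:steklov}) removes the $r^2$ terms of $E_1$ and
$E_2$. Let $e_1,e_2$ be their coefficients of $r$. By the remark after
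(\ref{eq:JN}), the system (\ref{eq:sys}) says that
$Ae_1+Be_2=\alpha e_1+\beta e_2=0$, that is $e_1=e_2=0$. One constant term
fixes $h$. The only remaining condition is $E_1+E_2=0$, or
\begin{eqnarray}\label{eq:last}
f(\alpha u_0+\beta v_0)+\frac12(u_1P_0+v_1Q_0)=0 .
\end{eqnarray}

{\it Selection of the solutions.} In Steps 3 and 4, $\rho$ is a polynomial of
degree at most two and $w$ is rational. Since $w_r=c/\rho$ has no residues,
$\rho$ is either constant or has a double zero.

Let $\rho=\delta\kappa^2$ be constant, so that $w=U_r/2$. For (\ref{eq:free})
this means $\sigma=1$ and $\lambda=0$, and then $w=-r$. In Step 4 it requires
$\sigma=3/2$, so $u=-v=-1/2$. Then (\ref{eq:u1}) gives
$u_1+v_1=4\delta\lambda/(\alpha\beta)$, so $\lambda=0$ and $w=-r/2$. Equation
(\ref{eq:last}) gives $u_0=-\beta\kappa^2/2$, whence
$r^2=-\kappa^2(\alpha\sin^2\phi+\beta\cos^2\phi)$. This is positive somewhere
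exactly when $\min(A,B)<1/2$.

Next let $\rho=(u+v)t^2$ with $t=r-r_0$, and write
$U=ut^2-2w_0t+\varepsilon$. By (\ref{eq:w}), $w=w_0-\varepsilon/t$. Hence
$c=(u+v)\varepsilon$, so $\varepsilon\neq0$, and
\begin{eqnarray}
\phi'^2=w_0^2+\varepsilon(v\sin^2\phi-u\cos^2\phi),\nonumber\\
r=r_0+\frac{\varepsilon}{w_0-\phi'},\qquad
\kappa=\sqrt{\frac{u+v}{\delta}}\;|r-r_0| .\label{eq:var}
\end{eqnarray}
Here $r_0=-(u_1+v_1)/(2(u+v))$ and $w_0=-ur_0-u_1/2$. A real rod exists
exactly when $(u+v)/\delta>0$ and the expression for $\phi'^2$ is positive for
some $\phi$.

For (\ref{eq:free}) this gives $\sigma<1$ and $r_0=w_0=\lambda/(\sigma-1)$,
with $\varepsilon$ free. In Step 4 we use (\ref{eq:u1}), together with
$E_1+E_2=0$ at $r=r_0$, which reads $2f\varepsilon=(r_0-w_0)^2$. We find
\begin{eqnarray}\label{eq:iv}
\fl w_0=\frac{\lambda}{2\sigma-3},\qquad r_0=(1+v-u)w_0,\qquad
\varepsilon=\frac{(u-v)^2w_0^2}{2uv}.
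\end{eqnarray}
So $\lambda\neq0$, and
\[
c_0=w_0^2\left(1-\frac{(u-v)^2}{2v}\right),\qquad
c_1=w_0^2\left(1+\frac{(u-v)^2}{2u}\right).
\]
By (\ref{eq:sum}) we need $(3-2\sigma)\alpha\beta>0$. If $\alpha,\beta<0$,
then $v<0<u$ and $c_0,c_1>0$. Otherwise $u<0<v$, and we use
\[
-u-\frac12=\frac{3-2\sigma}{2\alpha},\qquad
v-\frac12=\frac{3-2\sigma}{2\beta},\qquad
\left(y+\frac12\right)^2\geq2y .
\]
For $\alpha,\beta>0$ both $-u$ and $v$ exceed $1/2$, so $c_0,c_1<0$ and there
is no real rod. For $\alpha\beta<0$ exactly one of them exceeds $1/2$. Then
one of $c_0,c_1$ is negative, and the other is positive exactly when
$(u-v)^2<2\max(-u,v)$.

Conversely, all the polynomials selected solve (\ref{eq:E}) and have
$\rho w_r$ equal to a non-zero constant, so they give equilibria obeying
(\ref{eq:sg}). Since $uv<0$, the denominator in (\ref{eq:var}) never vanishes.
Together with Section \ref{sec:kov}, this proves the second result.

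{\it The twist angle of an equilibrium of an asymmetric rod is a non-constant
solution of (\ref{eq:sg}) if and only if the equilibrium belongs to one of the
following families. In each, $\phi$ is any non-constant real analytic solution
of the stated equation and $\tau=r-\phi'$.}

\begin{itemize}
\item[i)] $A+B=1$, $\lambda=0$, ${\bf F}=0$. The curvature is constant,
$r=-\phi'$, and $\phi''=-\delta\kappa^2\sin\phi\cos\phi$.
\item[ii)] $A+B=3/2$, $\min(A,B)<1/2$, $\lambda=0$, ${\bf F}\neq0$. The
curvature is constant, $r=-2\phi'$, and
$4\phi'^2=-\kappa^2(\alpha\sin^2\phi+\beta\cos^2\phi)$.
\item[iii)] $A+B<1$, any $\lambda$, ${\bf F}=0$. The rod is given by
(\ref{eq:var}) with $u=(B-1)/A$, $v=(1-A)/B$, $r_0=w_0=\lambda/(\sigma-1)$ and
a free parameter $\varepsilon\neq0$.
\item[iv)] $\lambda\neq0$, ${\bf F}\neq0$. The rod is given by (\ref{eq:var})
and (\ref{eq:iv}) with $u=(B-1)/\alpha$, $v=(1-A)/\beta$. Either
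$\max(A,B)<1/2$, or else $\min(A,B)<1/2$, $A+B>3/2$ and
$(u-v)^2<2\max(-u,v)$.
\end{itemize}

\section{The Kovalevskaya Rod}\label{sec:kov}

It remains to exclude ${\bf F}\neq0$ for $A=1/2$, $B=1$, which corresponds to
the Kovalevskaya top. Here (\ref{eq:steklov}) gives $v=1/2$ but leaves
$u=2f\neq0$ free. The two equations (\ref{eq:sys}) have the same left side, so
$\lambda=0$ and $u_1=(2u-4)v_1$. Equations (\ref{eq:M}), (\ref{eq:F}) become
\begin{eqnarray}
r'=-pq/2,\qquad q''=q\left(h-(p^2+q^2+r^2)/2\right),\nonumber\\
p''=p\left(2h-p^2/2-q^2-2r^2\right)+2rq'.\label{eq:kov}
\end{eqnarray}
The Riccati equation is
\begin{eqnarray}\label{eq:kric}
\Gamma w_r=r(c_1-w^2)-cw,\qquad \Gamma=r^3/2-hr+J .
\end{eqnarray}
With $\Sigma=c_0+c_1$, the non-constant function $T=\tan\phi=p/q$ satisfies
\begin{eqnarray}\label{eq:T}
T'^2=(1+T^2)(c_0+c_1T^2),\qquad T''=T(\Sigma+2c_1T^2).
\end{eqnarray}
So does $1/T$, with $c_0$ and $c_1$ exchanged. Hence the zeros and poles of
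$T$ are simple, and $T$ is odd about each of them.

We shall show that $X$ has one sheet. Consider a ramification point of $X$
over a zero $r_*$ of $\Gamma$, and put $g=\Gamma_r(r_*)=3r_*^2/2-h$.

{\it Ramification at finite $s$.} Since $w'^2=(w^2-c_0)(c_1-w^2)$, the complex
arc length converges at the point unless $w=0$ there and $c_0c_1=0$. Suppose
that it converges, to $s=0$ say. By Step 2, $p,q,r$ stay bounded, and so does
${\bf F}$, because (\ref{eq:F}) is linear. The solution is therefore
holomorphic at $s=0$. Ramification requires $r'(0)=0$, that is $p(0)q(0)=0$.

If $q(0)=p'(0)=0$ or $p(0)=q'(0)=0$, uniqueness for (\ref{eq:kov}) shows that
$U,V,r$ are even in $s$. If in addition $r''(0)\neq0$, the point is not
ramified. This disposes of the case $q(0)=0\neq p(0)$. Indeed, there
$q'(0)\neq0$ and $q''(0)=0$, so $(q/p)''(0)=0$ gives $p'(0)=0$.

Let $p(0)=0\neq q(0)$. Then $p'(0)\neq0$, and ramification requires
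$q'(0)\neq0$. From $p''(0)=2r_*q'(0)$ and $T''(0)=0$ we get $w(0)=T'(0)=r_*$,
so $r_*^2=c_0\neq0$. Now $w=r_*+cr_*s^2/2+O(s^4)$, while the $s^2$ and $s^3$
terms of $r$ are both non-zero. The ramification index is thus $2$, and the
first fractional power in $w$ is $(r-r_*)^{3/2}$. Its coefficient in
(\ref{eq:kric}) gives $3g/2=-2r_*^2-c=-\Sigma$.

Let $p(0)=q(0)=0$. Then $q'(0)\neq0$, since otherwise $q\equiv0$. The Taylor
expansion of (\ref{eq:kov}) gives
\[
T=T_0+r_*s-T_0gs^2/6-r_*gs^3/12+O(s^4).
\]
Inserting this in (\ref{eq:T}), we find
\[
\fl r_*^2=(1+T_0^2)(c_0+c_1T_0^2),\quad
T_0(\Sigma+2c_1T_0^2+g/3)=0,\quad r_*(\Sigma+6c_1T_0^2+g/2)=0 .
\]
The function $V$ has a double zero in $s$. If $T_0=0$, then $r_*\neq0$, the
functions $U,V,r$ are even, and $r-r_*$ has order four, so the index is $2$.
If $T_0\neq0$, then $r-r_*$ has order three and the index is $3$. When
$T_0r_*\neq0$ the relations give $\Sigma=6c_1T_0^2$, and $c_1\neq0$ because
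$c\neq0$. Eliminating $T_0$, we are left with three types:
\begin{itemize}
\item[I.] Index $2$, $r_*^2=c_0\neq0$, and $g=-2\Sigma$ or $g=-2\Sigma/3$. In
both cases $U/(r-r_*)$ is finite at the point.
\item[II.] Index $3$, $c_1\neq0$, $r_*^2=(c_0+7c_1)(7c_0+c_1)/(36c_1)\neq0$,
and $g=-4\Sigma$.
\item[III.] Index $3$, $r_*=0$, and $h=\pm3c$.
\end{itemize}

{\it Ramification at infinite $s$.} Here $w=0$. If $c_0=0$, then $r_*=0$,
since otherwise (\ref{eq:kric}) makes $w_r$ non-integrable. We call this type
IV.

If $c_1=0$, which we call type V, then (\ref{eq:kric}) is the linear equation
$\Gamma(1/w)_r=r-c_0/w$. So $w$ vanishes like $(r-r_*)^\theta$ with
$\theta g=c_0$, and the index is the denominator of $\theta$. As $\rho=c/w_r$
is bounded and the point is ramified, $0<\theta<1$. The functions $U$ and $V$
vanish to orders $1-\theta$ and $1+\theta$, and
$UV\sim c_0(r-r_*)^2/\theta^2$. In the limit (\ref{eq:E1}) and (\ref{eq:E2})
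give
\[
c_0(1+\theta)^2/\theta^2=4h-2r_*^2,\qquad
c_0(1-\theta)^2/(2\theta^2)=4h-4r_*^2,
\]
and therefore
\begin{eqnarray}\label{eq:theta}
h/c_0=(3+10\theta+3\theta^2)/(8\theta^2).
\end{eqnarray}
The right side is strictly decreasing, so $\theta$ and $r_*^2$ are determined
by $h$ and $c_0$. Two opposite non-zero roots of $\Gamma$ would have
$r_*^2=2h$, which the first relation forbids. So at most one branch value is of
type V.

{\it Exclusion of ramification.} Suppose that $X$ has more than one sheet. By
the Riemann--Hurwitz formula there are at least two branch values. If there
are exactly two, the covering is cyclic and both indices equal the number of
sheets.

Let $c_1=0$, so that only types I, III and V occur. Type I gives $h/c_0=7/2$
or $13/6$, and type III gives $h/c_0=\pm3$. These exclude each other, and they
prevent $\pm\sqrt{c_0}$ from both being roots of $\Gamma$. Hence there are
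exactly two branch values, one of type V and one of index $2$ or $3$. Then
$\theta=1/2$, $1/3$ or $2/3$, and (\ref{eq:theta}) gives $h/c_0=35/8$, $15/2$
or $99/32$, a contradiction.

Let $c_1\neq0$. If $J\neq0$, no root of $\Gamma$ is zero and no two are
opposite. There would then be exactly two branch values, of types I and II,
whose indices differ. So $J=0$. Some branch value is non-zero, and it has
$r_*^2=g=2h\neq0$. For type I this gives $c=-5h$ or $c=-7h$. For type II it
gives $h=-2\Sigma$ and
\[
7c_0^2+194c_0c_1+151c_1^2=0,\qquad c_0/c_1=(-97\pm12\sqrt{58})/7,
\]
so that $c/h$ is irrational. In both cases $c_0\neq0$ and $h\neq\pm3c$, so $0$
is not a branch value. Thus $X$ is cyclic and branched over $\pm\sqrt{2h}$.

For type II there are three sheets, hence three distinct solutions of
(\ref{eq:kric}) meromorphic at $r=0$. Write $w=y_1/y_2$ with
$\Gamma (y_1)_r=-cy_1+c_1ry_2$ and $\Gamma (y_2)_r=ry_1$. The residue matrix
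at $r=0$ is ${\rm diag}(c/h,0)$. Since $c/h$ is irrational, the local
monodromy fixes only two solutions $w$, a contradiction.

For type I, $X$ is the conic $\zeta^2=r^2-c_0$ with $c_0=2h$. The function
$U/(r^2-c_0)$ has no poles, so $U=u(r^2-c_0)$. The function $V$ has no finite
poles, and $V=r^2/2+O(r)$ on both sheets. So $V$ is a polynomial in $r$ plus
$C\zeta$, and $C\neq0$ since $w$ is not rational. Equation (\ref{eq:E2})
becomes
\[
(u-2)(2V+rV_r)=4h+2U-4r^2 .
\]
Its part odd in $\zeta$ forces $u=2$. Then $h=c_0$, which contradicts
$c_0=2h\neq0$.

Hence $X$ has one sheet, and $U,V$ are real quadratic polynomials. Equation
(\ref{eq:last}) gives $uv_0=u_1v_1/4$, that is
\[
V=(r+v_1)^2/2-v_1^2/u .
\]
As before, $\rho=-\kappa^2/2$ is constant or has a double zero. It is negative
on a real interval, so $u+1/2\leq0$. Then $V\geq0$ for all real $r$, whereas
$V=-q^2/2<0$ on that interval. This completes the proof of the second result.

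\section{The Spin Chain and Its Solitons}\label{sec:spin}

For $\lambda=0$ twice the elastic energy density is
\[
Ap^2+Bq^2+r^2=\frac{1-\delta}2|{\bf d}_1'|^2
+\frac{1+\delta}2|{\bf d}_2'|^2+\frac{\sigma-1}2\kappa^2 .
\]
For $|\delta|<1$ the first two terms form the chain (\ref{eq:chain}) of
\cite{dg1}, with spins along ${\bf d}_1$ and ${\bf d}_2$. The last term may be
dropped when the axis is prescribed. When the axis is free, the mapping is
exact only for $\sigma=1$, that is $b=1+a$. This is the rod of family i). Its
sine-Gordon coefficient has the sign opposite to the one that
$r'=\delta pq$ gives at constant torsion, because in fact $\tau=-2\phi'$.

A kink occurs when one of $c_0,c_1$ vanishes and the other is positive. By
Section \ref{sec:sg} this never happens in families ii) and iv), nor in iii)
with $\lambda=0$. Taking $A>B$, the remaining kinks are, up to translations
and a shift of $\phi$ by $\pi$,
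\[
\sin\phi=\tanh\omega s,\qquad \phi'=\omega/\cosh\omega s .
\]
In family i), $\omega^2=\delta\kappa^2$. In family iii) we must take
$\varepsilon=-w_0^2/v$, so that the pretwist fixes the width, and the kink
carries a pulse of curvature:
\[
\fl \omega^2=\frac{\delta\lambda^2}{A(1-A)(1-\sigma)},\qquad
\kappa=\sqrt{\frac{1-\sigma}{AB}}\;
\frac{w_0^2}{v\,|w_0-\omega/\cosh\omega s|}.
\]
For $\lambda=0$ and $A>B$, family iii) is the soliton lattice
\[
\fl \phi=\frac\pi2+{\rm am}(\omega s,k),\qquad
\kappa=\sqrt{\frac{1-\sigma}{AB}}\;\frac{|\omega|}{v\,{\rm dn}(\omega s,k)},
\qquad k^2=\frac{\delta(1-\sigma)}{A(1-A)},
\]
where am and dn are Jacobi functions and $\omega\neq0$ is arbitrary.

\section{Conclusions}\label{sec:concl}

We have found all equilibria of a naturally straight asymmetric rod that have
constant torsion, and all that have a sine-Gordon twist. The two classes are
disjoint. For the rod of \cite{dg1}, a non-constant sine-Gordon twist exists
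exactly when $b\geq1+a$, or when $3b=2(1+a)$ and $b>2\min(1,a)$. Kinks are
always force-free. They exist in two situations: i) without pretwist, when the
torsional stiffness equals the sum of the bending stiffnesses; ii) with
pretwist, whenever it exceeds that sum.

All four families have $\min(A,B)<1/2$. For a simply connected cross section
with principal moments $I_1,I_2$, Nicolai's inequality \cite{nic} bounds the
torsion constant by $4I_1I_2/(I_1+I_2)$. For a homogeneous isotropic material
with Poisson ratio $\nu$ this gives $1/A+1/B\leq2/(1+\nu)$. Such a rod with
$\nu\geq0$ therefore has no exact sine-Gordon twist under any end load.

Rods with natural curvature or twist--bend coupling are not covered by our
reduction. The stability and the dynamics of the kinks also remain to be
studied.

\end{document}
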